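\documentclass[11pt]{article}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\IH}{I\!H}
\renewcommand{\Im}{\mathrm{Im}}

\title{\Large Hodge theory of symplectic leaves\\ and the scope of brane quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
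Brane quantization associates noncommutative projective varieties to projective Poisson varieties carrying an ample Poisson module. We show that these classical data impose strong constraints on Hodge theory and topology, in every dimension and with arbitrary singularities. The Poisson tensor deforms the Hodge filtration on intersection cohomology, and the ample module forces this deformation to be trivial. It follows that the interior cohomology of an open symplectic leaf of dimension $2r$ is entirely of type $(r,r)$, with definite intersection form. We also prove that the surjective half of the symplectic, or ``curious'', hard Lefschetz theorem holds for every affine symplectic variety with a Poisson compactification.

As a consequence, a compact symplectic manifold of negative Euler characteristic has no complexification, in the sense of Gukov and Witten, whose algebra of regular functions admits a filtered quantization. Nor can it be an algebraic leaf of a Poisson bracket of degree at most two, in any number of variables.
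\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2r$. Gukov and Witten~\cite{GW} proposed to quantize it by placing it inside a holomorphic symplectic manifold $(Y,\Omega)$ of complex dimension $2r$, in such a way that $\Omega|_M=\omega$. Then $M$ is a Lagrangian A-brane for $\Im(\Omega)$, and a prequantization of the real part of $\Omega$ defines a space-filling brane $\mathcal{B}^{cc}$. States are morphisms between the two branes. Observables are endomorphisms of $\mathcal{B}^{cc}$, and should form a noncommutative deformation of the algebra of functions on $Y$. For this algebra to exist beyond perturbation theory, $Y$ must be well behaved at infinity~\cite{GaW}. Which phase spaces have such a complexification is a basic question about the method.

The work of Bischoff and Gualtieri~\cite{BG} gives the condition at infinity a precise form. They begin with a projective Poisson manifold $(X,\sigma)$ and an ample line bundle $L$ which is a \emph{Poisson module}. They propose that morphisms between the generalized complex branes built from the powers of $L$ define a noncommutative deformation of
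\[
\bigoplus_{n\geq 0}H^0(X,L^{\otimes n}),
\]
and they carry this out for toric varieties. Their input is also necessary: any flat graded deformation of this ring makes $L$ a Poisson module to first order. If $X$ has an open symplectic leaf $Y$, then the branes on $Y$ are A-branes, and we are back in the setting of Gukov and Witten. We call $(X,\sigma,L)$ a \emph{polarized Poisson compactification} of $Y$, and we allow $X$ to be arbitrarily singular. This generality is needed in order to include every affine $Y$ whose functions have a filtered quantization.

In this paper we find constraints which hold for all such $Y$. The first uses the Poisson compactification but not $L$. If $Y$ is affine, then Deligne's Hodge filtration satisfies
\begin{equation}\label{introA}
F^{r+k}H^j(Y,\CC)\ \subset\ [\Omega]^k\cup H^{j-2k}(Y,\CC),\qquad k\geq 1
\end{equation}
(Theorem~\ref{lefschetz}). Nothing is assumed about the poles of $\Omega$. The second uses $L$, and concerns the interior cohomology $H^j_!(Y)$, the image of $H^j_c(Y)$ in $H^j(Y)$. We prove in Theorem~\ref{main} that
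\begin{equation}\label{introB}
H^\bullet_!(Y)\ \text{is entirely of Hodge type }(r,r),\quad\text{and}\quad (-1)^r\,a\cdot a>0\ \text{ for real } a\neq 0 .
\end{equation}
Thus the Euler form on compact oriented Lagrangian branes is positive semidefinite. In particular, a phase space $M$ can sit inside such a $Y$ only if
\begin{equation}\label{introC}
\chi(M)\geq 0 .
\end{equation}
This excludes K\"ahler manifolds of every dimension, among them the cubic and quintic threefolds, however the complexification is chosen.

The proof follows the generalized complex point of view. On a smooth variety, turning on $\sigma$ deforms the Hodge filtration on forms by the operator $e^{\iota_\sigma}$~\cite{G,Ca,K2}. On a symplectic leaf, the deformed filtration is the filtration by degree, multiplied by $e^{\Omega}$; this is a form of Brylinski's duality~\cite{Br,Ca}. We show that an ample Poisson module forces the deformed and undeformed filtrations to agree on cohomology. Comparing the two descriptions on the leaf then gives~\eqref{introB}. The main difficulty is that $\sigma$ generally acquires poles on a resolution of $X$, so it does not act on the usual complexes of mixed Hodge theory. We work instead with Saito's Hodge modules on a smooth ambient space. There $\sigma$ extends only locally, and the extension need not be Poisson, but both defects turn out to be too small to affect the filtration.

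Special cases of these statements are known by other methods. For compact hyperk\"ahler manifolds, \eqref{introA} follows from Fujiki's symplectic Lefschetz theorem~\cite{Fu}. For character varieties it is the surjective half of the curious hard Lefschetz property~\cite{HRV,Me}, which Harder~\cite{Ha} studied using smooth normal crossings log symplectic compactifications. Statement~\eqref{introB} is an algebraic counterpart of Hitchin's theorem~\cite{Hi} on the $L^2$ harmonic forms of certain complete hyperk\"ahler manifolds, and a global counterpart of Kaledin's theorem~\cite{Ka} that fibres of symplectic resolutions have cohomology of Tate type. For $r=1$ it follows from the classical theory of surfaces. Kulkarni~\cite{Ku} obtained~\eqref{introC} from Hodge theory under a different hypothesis, namely that $M$ is homotopy equivalent to its complexification. The idea of reading a quantization from a deformed Hodge filtration is Kontsevich's~\cite{K2}, and has also been pursued by Lindberg and Pym.

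Our results are necessary conditions. We do not construct the category of generalized complex branes, and we do not extend the construction of~\cite{BG} to new examples; for recent constructions see~\cite{CLLSY,SY,LYY}. Neither do we claim that~\eqref{introC} is sufficient.

\section{The Hodge filtration of a Poisson variety}

Varieties are reduced, irreducible and defined over $\CC$. Cohomology has complex coefficients unless we say otherwise.

\subsection{Poisson compactifications}

A \emph{Poisson module} on a Poisson variety $(X,\sigma)$ will mean a line bundle $L$, together with a $\CC^*$-invariant Poisson structure on its principal $\CC^*$-bundle which lifts $\sigma$~\cite{Po}. The powers of $L$ are then Poisson modules, and the bracket of sections of $L^{\otimes a}$ and $L^{\otimes b}$ is a section of $L^{\otimes(a+b)}$.

\begin{definition}
Let $(Y,\Omega)$ be a smooth symplectic variety of dimension $2r>0$. A \emph{Poisson compactification} of $Y$ is a projective Poisson variety $(X,\sigma)$ such that $Y$ is the set of smooth points of $X$ where $\sigma$ is nondegenerate, and $\sigma|_Y$ is inverse to $\Omega$. It is \emph{polarized} if it carries an ample Poisson module $L$.
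\end{definition}

Equivalently, $Y\subset X$ is open and its complement is a Poisson subvariety. We fix signs so that $\iota_\sigma\Omega=r$. On $Y$, the rule $\nabla_{\sigma(df)}s=\{f,s\}$ defines a flat connection on $L$. Therefore
\begin{equation}\label{flat}
c_1(L)|_Y=0\quad\text{in } H^2(Y,\RR).
\end{equation}

Polarized compactifications arise in several ways. Suppose first that $Y$ is affine. Let $\CC=R_0\subset R_1\subset\cdots$ be an exhaustive algebra filtration of $\OO(Y)$ with finitely generated Rees algebra. By a \emph{filtered quantization} we mean a formal deformation quantization of $\OO(Y)$ satisfying
\[
R_a\star R_b\subset R_{a+b}[[\hbar]]
\]
for some such filtration. This is the kind of finiteness used by Kontsevich~\cite{K1} to pass beyond formal power series. The associated graded algebra may be noncommutative, so quantum tori are included along with enveloping algebras.

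We call a symplectic leaf \emph{algebraic} if its Zariski closure has the same dimension. Such a leaf is the nondegenerate smooth locus of its closure. Indeed, the singular locus of the closure is a Poisson subvariety of smaller dimension, so it misses the leaf, and the nondegenerate smooth locus is connected.

\begin{proposition}\label{examples}
Each of the following has a polarized Poisson compactification:
\begin{enumerate}
\item a smooth affine symplectic variety with a filtered quantization;
\item an algebraic leaf of a Poisson bracket on $\CC^N$ whose coefficients have degree at most two;
\item an algebraic leaf of maximal dimension in a Poisson Fano manifold.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $\{R_a,R_b\}\subset R_{a+b}$, so the Rees algebra $\bigoplus_a R_az^a$ is a graded Poisson domain with Casimir $z$. Let $X$ be its Proj. The complement of $Y$ is the Poisson subvariety $z=0$, and $\OO(d)$ is an ample Poisson module for $d$ sufficiently divisible.

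In the second case, apply the same construction to the Zariski closure of the leaf, with the filtration by degree.

In the third case, the anticanonical bundle is an ample Poisson module~\cite{Po}. Near a point of maximal rank there is a volume form invariant under Hamiltonian flows. Over such points, the Hamiltonian vector fields of the $\CC^*$-bundle therefore project to vectors tangent to the leaves. Hence the preimage of the closure of our leaf is a Poisson subvariety, and the module restricts to this closure.
\end{proof}

\subsection{Hodge modules and Hamiltonian flows}\label{saito}

Let $P$ be a smooth variety, and let $X\subset P$ be a closed subvariety of codimension $e$ with ideal sheaf $\II$. Let $Y\subset X$ be a nonempty smooth open subset, with complement $Z$. We use two filtered left $\DD_P$-modules from Saito's theory~\cite{S1,S2}.

The module $(\MM_*,F)$ underlies the zeroth cohomology of the direct image of the constant Hodge module on $Y$. To compute it, take a projective resolution $\widetilde X\to X$ which is an isomorphism over $Y$, and such that the preimage $E$ of $Z$ is a simple normal crossings divisor. Then $(\MM_*,F)$ is the zeroth filtered direct image of $\OO_{\widetilde X}(*E)$ under $\widetilde X\to P$. The intersection cohomology module $\MM_{IC}$ is a $\DD_P$-submodule of $\MM_*$, and carries the induced filtration. It does not depend on $Y$, and its formation commutes with smooth pullback.

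Let $\MM$ be either module. We index the increasing filtration so that $F_0\MM$ is the first nonzero step along $Y$. The filtered de Rham complex $(K,d)$ is
\[
K^i=\Omega_P^{i+e}\otimes\MM,\qquad F^pK^i=\Omega_P^{i+e}\otimes F_{i-p}\MM .
\]
We need the following standard properties.

\begin{enumerate}
\item[(S1)] We have $\II\cdot F_k\MM\subset F_{k-1}\MM$ for all $k$ \cite[Lemme 3.2.6]{S1}.
\item[(S2)] Over $P\setminus Z$ there is a filtered quasi-isomorphism $\Omega_Y^\bullet\to K$, where $F^p\Omega^\bullet_Y=\Omega_Y^{\geq p}$. If $y_1,\dots,y_e$ are local equations for $Y$, it is given by $\eta\mapsto\eta\wedge dy_1\wedge\dots\wedge dy_e\otimes\delta$. Here $\delta$ is the corresponding generator of $F_0\MM$, and $\II\delta=0$.
\item[(S3)] If $P$ is projective, the maps $\HH^j(P,F^pK)\to\HH^j(P,K)$ are injective, and their images form the Hodge filtration. For $\MM_{IC}$ we obtain $\IH^j(X)$, which is pure of weight $j$. For $\MM_*$, if the inclusion $Y\to X$ is an affine morphism, we obtain $H^j(Y)$ with Deligne's filtration.
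\item[(S4)] If $X$ is projective of dimension $n$ and $c$ is an ample class, then $c^i:\IH^{n-i}(X)\to\IH^{n+i}(X)$ is an isomorphism of Hodge type $(i,i)$.
\end{enumerate}

A general vector field sends $F_k\MM$ only into $F_{k+1}\MM$. For infinitesimal symmetries there is no such loss.

\begin{lemma}\label{flow}
Let $\xi$ be a vector field on an open subset of $P$ whose local flow preserves $X$ and $Z$. Then $\xi\cdot F_k\MM\subset F_k\MM$. For $\MM_{IC}$ it is enough that the flow preserve $X$.
\end{lemma}

\begin{proof}
It suffices to treat $\MM_*$. The statement for $\MM_{IC}$ then follows by taking $Z$ to be the singular locus of $X$.

We may work in the analytic topology. Choose $\widetilde X$ by a resolution procedure which is functorial for smooth morphisms and local analytic isomorphisms~\cite[Chapter 3]{Ko}. Let $\Delta$ be a disc with coordinate $t$. The filtered module attached to $(\Delta\times X,\Delta\times Z)$ is $\OO_\Delta\boxtimes\MM_*$, filtered by $\OO_\Delta\boxtimes F_k\MM_*$. The vector field $\partial_t$ preserves this filtration.

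Let $\varphi_t$ be the flow of $\xi$. The local biholomorphism $\Phi(t,x)=(t,\varphi_t(x))$ preserves $\Delta\times X$ and $\Delta\times Z$. It therefore lifts to $\Delta\times\widetilde X$, and carries our filtered $\DD$-module isomorphically to itself. Hence $\Phi_*\partial_t=\partial_t+\xi$ also preserves the filtration, and so does $\xi$.
\end{proof}

\subsection{Deforming the Hodge filtration}\label{deform}

Now let $X$ carry a Poisson structure $\sigma$, of any rank. When $\MM=\MM_*$, we assume that $Z$ is a Poisson subvariety. Introduce a variable $u$ of degree two, and form the Rees complex
\[
C=\bigoplus_p F^pK\,u^{-p}\ \subset\ K[u,u^{-1}].
\]
On an affine open subset of $P$, choose a bivector field $\tilde\sigma$ such that $\tilde\sigma(df,dg)|_X=\{f|_X,g|_X\}$. Let $\iota$ denote contraction with $\tilde\sigma$, acting on the forms in $K$. The operator $u\iota$ is $\OO_P$-linear, nilpotent and of degree zero. It does not preserve $C$, because $\iota$ lowers the filtration by two. We set
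\[
C_\sigma=e^{u\iota}\,C\ \subset\ K[u,u^{-1}].
\]

\begin{proposition}\label{subcomplex}
The sheaf $C_\sigma$ does not depend on the extension $\tilde\sigma$, and it is preserved by $d$. It therefore defines a subcomplex of $K[u,u^{-1}]$ on all of $P$.
\end{proposition}

\begin{proof}
Two extensions differ by a section $\tau$ of $\II\cdot\wedge^2T_P$. By (S1),
\[
\iota_\tau(F^pK^i)\ \subset\ \Omega^{i-2+e}_P\otimes F_{i-p-1}\MM=F^{p-1}K^{i-2}.
\]
Thus $u\iota_\tau$ preserves $C$, and $e^{u\iota_\tau}C=C$. Since $\iota_\tau$ commutes with $\iota$, this proves the first claim.

For the second claim, write $\tilde\sigma=\frac12\sum\sigma^{ab}\partial_a\wedge\partial_b$ in local coordinates, and put $\xi_b=\sum_a\sigma^{ab}\partial_a$. From $d(\eta\otimes m)=d\eta\otimes m+\sum_a dx_a\wedge\eta\otimes\partial_am$ we obtain
\begin{align}
[d,\iota](\eta\otimes m)&=[d,\iota]\eta\otimes m\ \pm\ \sum_b\iota_{\partial_b}\eta\otimes\xi_b m,\label{first}\\
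[[d,\iota],\iota](\eta\otimes m)&=\pm\,\iota_{[\tilde\sigma,\tilde\sigma]}\eta\otimes m,\label{second}
\end{align}
where $[\tilde\sigma,\tilde\sigma]$ is the Schouten bracket. The operator~\eqref{second} commutes with $\iota$, so
\begin{equation}\label{conj}
e^{-u\iota}\,d\,e^{u\iota}=d+u[d,\iota]+\tfrac12u^2[[d,\iota],\iota].
\end{equation}

Each $\xi_b$ is tangent to $X$ and restricts to a Hamiltonian vector field. By Lemma~\ref{flow} it preserves $F_k\MM$. Hence~\eqref{first} sends $F^pK^i$ into $F^{p-1}K^{i-1}$.

The Jacobi identity on $X$ says that $[\tilde\sigma,\tilde\sigma]$ lies in $\II\cdot\wedge^3T_P$. By (S1), the operator~\eqref{second} therefore sends $F^pK^i$ into $\Omega_P^{i-3+e}\otimes F_{i-p-1}\MM=F^{p-2}K^{i-3}$.

So each of the three terms of~\eqref{conj} preserves $C$.
\end{proof}

Filter $K[u,u^{-1}]$ by the subcomplexes $V_p=u^{-p}K[u]$. This filtration is finite in each degree, since $K$ is bounded. The operator $e^{u\iota}$ preserves it, and acts as the identity on the graded pieces. Consequently
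\begin{equation}\label{gr}
\mathrm{gr}^V_p\,C_\sigma=F^pK\,u^{-p}.
\end{equation}

Assume now that $P$ is projective, and write $H^j=\HH^j(P,K)$. The terms of our complexes are quasi-coherent, so we compute hypercohomology with the alternating \v{C}ech complex of a finite affine cover. We continue to write $d$ for the total differential. Setting $u=1$ identifies $\HH^{-m}(P,K[u,u^{-1}])$ with the sum of the $H^j$ over $j\equiv m \bmod 2$.

\begin{definition}
The \emph{deformed Hodge filtration} is
\[
G^m=\mathrm{image}\Big(\HH^{-m}(P,C_\sigma)\longrightarrow\bigoplus_{j\equiv m}H^j\Big).
\]
\end{definition}

For $\sigma=0$ this is the subspace
\[
G_0^m=\bigoplus_{j\equiv m}F^{(m+j)/2}H^j .
\]
In the pure case, $G^m_0$ is the sum of the $H^{p,q}$ with $p-q\geq m$ and $p-q\equiv m$. In general $G^m$ mixes degrees, but its leading terms are unchanged.

\begin{proposition}\label{leading}
The component of highest degree of any nonzero element of $G^m$ lies in $G^m_0$. Conversely, every nonzero homogeneous element of $G_0^m$ is the component of highest degree of an element of $G^m$.
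\end{proposition}

\begin{proof}
In total degree $-m$, the coefficient of $u^{-p}$ has cohomological degree $2p-m$. So the component of highest degree is the leading term for the filtration $V$. By~\eqref{gr}, the leading coefficient of a cochain of $C_\sigma\cap V_p$ is a cochain of $F^pK$, and every cochain of $F^pK$ arises in this way.

Let $x$ be a cocycle of $C_\sigma\cap V_p$, with leading coefficient $x_p$. If $x_p$ is exact in $K$, then by (S3) it equals $dz$ for a cochain $z$ of $F^pK$. Lift $zu^{-p}$ to $C_\sigma\cap V_p$, and subtract the differential of the lift from $x$. This moves $x$ into $V_{p-1}$ without changing its class. After finitely many steps, either $x=0$ or its leading coefficient has nonzero class. This proves the first statement.

Conversely, let $x_p$ be a cocycle of $F^pK$, and lift $x_pu^{-p}$ to a cochain $x$ of $C_\sigma\cap V_p$. Then $dx$ lies in $C_\sigma\cap V_{p'}$ for some $p'<p$. Its leading coefficient $y$ is a cocycle of $F^{p'}K$. It is exact in $K$, being the differential of the corresponding coefficient of $x$. By (S3), $y=dz$ for a cochain $z$ of $F^{p'}K$. Subtracting a lift of $zu^{-p'}$ from $x$ moves $dx$ into $V_{p'-1}$, and leaves $x_p$ unchanged. After finitely many steps, $x$ is a cocycle.
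\end{proof}

\subsection{Rigidity in the presence of an ample Poisson module}

Tensoring by a Poisson module deforms to a symmetry of generalized complex branes~\cite{BG}. This suggests that its first Chern class should preserve the deformed filtration. We prove this by passing to the cone, and then combine it with the hard Lefschetz theorem.

\begin{theorem}\label{rigid}
Let $X$ be a projective Poisson variety with an ample Poisson module $L$. Embed $X$ in $P=\PP^N$ by a sufficiently high power of $L$. Then the deformed Hodge filtration on $\IH^\bullet(X)$ is undeformed:
\[
G^m=G^m_0\qquad\text{for all } m.
\]
\end{theorem}

\begin{proof}
Replace $L$ by its power. We may then assume that $L=\OO(1)|_X$, and that every section of $L^{\otimes2}$ is the restriction of a quadric. Put $c=c_1(L)$ and $\MM=\MM_{IC}$.

We first show that
\begin{equation}\label{invariance}
c\cup G^m\subset G^m .
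\end{equation}
Let $\rho:\CC^{N+1}\setminus0\to P$ be the projection. The punctured cone $\rho^{-1}(X)$ is Poisson, and the bracket of two linear coordinates on it is the restriction of a quadric. Choosing these quadrics, we extend its Poisson tensor to a $\CC^*$-invariant bivector field $\pi$ on $\CC^{N+1}$. It descends to an extension $\tilde\sigma$ of $\sigma$.

The module $\rho^*\MM$ is the intersection cohomology module of the punctured cone. Let $\widehat K$ be the $\CC^*$-invariant part of its de Rham complex, viewed as a filtered complex on $P$. Thus $F^p\widehat K^i=\widehat\Omega^{i+e}\otimes F_{i-p}\MM$, where $\widehat\Omega^\bullet$ is the sheaf of invariant forms. Pullback, followed by contraction with the Euler vector field, gives exact sequences
\begin{equation}\label{gysin}
0\longrightarrow F^pK\longrightarrow F^p\widehat K\longrightarrow F^{p-1}K[-1]\longrightarrow0 .
\end{equation}
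Without the filtration this is the Gysin sequence, whose connecting map is a nonzero multiple of the cup product with $c$.

Both maps in the Gysin sequence intertwine $\iota_\pi$ with $\iota_{\tilde\sigma}$. Form the Rees complexes of~\eqref{gysin} and apply $e^{u\iota_\pi}$. By Proposition~\ref{subcomplex}, applied to both $X$ and its punctured cone, the result is an exact sequence of complexes
\[
0\longrightarrow C_\sigma\longrightarrow \widehat C_\pi\longrightarrow u^{-1}C_\sigma[-1]\longrightarrow 0 .
\]
It is contained in the Gysin sequence tensored with $\CC[u,u^{-1}]$. By naturality of the connecting map, $u^{-1}c$ preserves the image of $\HH^\bullet(P,C_\sigma)$. This proves~\eqref{invariance}.

Now let $Q$ be the sum of the $\IH^{p,q}(X)$ with $p-q<m$ and $p-q\equiv m$. It is a graded complement to $G_0^m$ in the cohomology of parity $m$. By Proposition~\ref{leading}, $G^m$ is the graph of a linear map
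\[
\phi=\phi_1+\phi_2+\cdots:\ G^m_0\longrightarrow Q,
\]
where $\phi_k$ lowers the degree by $2k$. The class $c$ preserves $G_0^m$ and $Q$, and by~\eqref{invariance} it preserves the graph. Hence it commutes with $\phi$, and therefore with each $\phi_k$.

Let $n=\dim X$, and let $\alpha\in G^m_0$ be primitive of degree $n-i$, so that $c^{i+1}\alpha=0$. Then $\phi_k(\alpha)$ has degree $n-i-2k$ and is killed by $c^{i+1}$. By (S4), $c^{i+2k}$ is injective in this degree, so $\phi_k(\alpha)=0$. The Lefschetz decomposition is compatible with Hodge types, so the primitive elements generate $G_0^m$ under $c$. Therefore $\phi=0$.
\end{proof}

\section{Symplectic leaves and their branes}

Throughout this section, $X$ is a Poisson compactification of a symplectic variety $(Y,\Omega)$ of dimension $2r$.

\subsection{The Lefschetz property of the symplectic form}

On the open leaf, the deformed filtration is controlled by the class of $\Omega$ alone.

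\begin{proposition}\label{leaf}
For either of the modules $\MM_*$ and $\MM_{IC}$, restriction to $Y$ sends $G^m$ into
\[
e^{[\Omega]}\cup\bigoplus_{j\leq 2r-m}H^j(Y).
\]
\end{proposition}

\begin{proof}
The map in (S2) intertwines $\iota_\sigma$ with $\iota_{\tilde\sigma}$. Indeed, the terms in which $\tilde\sigma$ is contracted with some $dy_a$ have coefficients in $\II$, and these annihilate $\delta$. Let $C_Y$ be the Rees complex of $\Omega^\bullet_Y$. We obtain a map $e^{u\iota_\sigma}C_Y\to C_\sigma$ over $P\setminus Z$, which is a quasi-isomorphism by~\eqref{gr} and (S2).

After setting $u=1$, the restriction of an element of $G^m$ is therefore represented by a \v{C}ech--de Rham cocycle $e^{\iota_\sigma}\beta$, where $\beta$ comes from a cochain of $C_Y$ of degree $-m$. Consider a component of $\beta$ of form degree $a$ and \v{C}ech degree $b$. It is the coefficient of some $u^{-p}$ with $p\leq a$ and $a+b-2p=-m$. Hence
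\[
a-b\geq m .
\]

The operators $\Omega\wedge$ and $\iota_\sigma$ generate an action of $\mathfrak{sl}_2$ on $\Omega^\bullet_Y$, in which $\Omega^a_Y$ has weight $a-r$. The Weyl element $w=e^{-\Omega}e^{\iota_\sigma}e^{-\Omega}$ sends $\Omega_Y^a$ to $\Omega_Y^{2r-a}$. It follows that
\[
e^{-\Omega}e^{\iota_\sigma}\,\Omega^a_Y=w\,e^{\Omega}\,\Omega^a_Y\ \subset\ \Omega_Y^{\leq 2r-a}.
\]
So every component of the cocycle $e^{-\Omega}e^{\iota_\sigma}\beta$ has total degree at most $2r-a+b\leq 2r-m$.
\end{proof}

\begin{theorem}\label{lefschetz}
Suppose that $(Y,\Omega)$ has a Poisson compactification $X$ for which $Y\to X$ is an affine morphism. This holds if $Y$ is affine, if $X\setminus Y$ is the support of an effective Cartier divisor, or if $Y=X$. Then
\[
F^{r+k}H^j(Y)\ \subset\ [\Omega]^k\cup H^{j-2k}(Y)\qquad\text{for all } j \text{ and all } k\geq1 .
\]
In particular, if $\Omega$ is exact then $F^{r+1}H^\bullet(Y)=0$.
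\end{theorem}

\begin{proof}
Embed $X$ in a projective space, and take $\MM=\MM_*$. Let $\alpha\in F^{r+k}H^j(Y)$, and put $m=2r+2k-j$. By Proposition~\ref{leading}, $\alpha$ is the component of degree $j$ of an element of $G^m$. By Proposition~\ref{leaf}, this element has the form $e^{[\Omega]}\cup\gamma$, where $\gamma$ has degree at most $j-2k$. Therefore
\[
\alpha=\sum_{i\geq k}\frac{[\Omega]^i}{i!}\cup\gamma_{j-2i}. \qedhere
\]
\end{proof}

\begin{remark}
Let $X$ be a toric manifold with a nondegenerate R-matrix, as in~\cite{BG}. Then $Y$ is the torus, and its cohomology is the algebra of invariant forms. Taking $P=X$, we find $G^m=e^{\iota_\sigma}G_0^m$ on $H^\bullet(Y)$. So on the open leaf the filtration does move, and it records the exponents in the commutation relations of the noncommutative toric variety. Theorem~\ref{rigid} says that this movement is invisible on the pure cohomology of the compactification.
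\end{remark}

\subsection{Interior cohomology}

Let $H^j_!(Y)$ be the image of $H^j_c(Y)\to H^j(Y)$. It is a Hodge substructure of the lowest weight part $W_jH^j(Y)$. Poincar\'e duality induces a perfect intersection pairing $a\cdot b$ between $H^j_!(Y)$ and $H^{4r-j}_!(Y)$.

\begin{theorem}\label{main}
Suppose that $(Y,\Omega)$ has a polarized Poisson compactification. Then:
\begin{enumerate}
\item every Hodge type $(p,q)$ occurring in $W_jH^j(Y)$ satisfies $p\leq r$ and $q\leq r$;
\item $H^j_!(Y)=0$ for $j\neq2r$, and $H^{2r}_!(Y)$ is of type $(r,r)$;
\item the form $\langle a,b\rangle=(-1)^r\,a\cdot b$ is positive definite on $H^{2r}_!(Y,\RR)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu:\widetilde X\to X$ be a resolution obtained by blowing up centres which lie over $X\setminus Y$. Then $W_jH^j(Y)$ is the image of $H^j(\widetilde X)$. By the decomposition theorem~\cite{S1}, $R\nu_*\CC$ is the sum of the intersection complex and a complex supported on $X\setminus Y$. So $W_jH^j(Y)$ is also the image of the morphism of mixed Hodge structures $\IH^j(X)\to H^j(Y)$.

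Let $\alpha\in\IH^{p,q}(X)$ with $p>r$. By Theorem~\ref{rigid}, $\alpha$ itself lies in $G^{p-q}$, with no correction of lower degree. By Proposition~\ref{leaf}, the class $e^{-[\Omega]}\cup\alpha|_Y$ has degree at most
\[
2r-p+q<p+q .
\]
Its component of degree $p+q$ is $\alpha|_Y$, which must therefore vanish. Complex conjugation gives the same conclusion when $q>r$. This proves the first statement.

If the type $(p,q)$ occurs in $H^\bullet_!(Y)$, then so does $(2r-p,2r-q)$, by duality. The first statement then forces $p=q=r$, which proves the second.

For the third, choose a $\nu$-ample divisor supported over $X\setminus Y$, and add to its class a large multiple of $\nu^*c_1(L)$. The result is an ample class $\kappa$ on $\widetilde X$, and $\kappa|_Y=0$ by~\eqref{flat}. Let $T$ be the image of $H_c^{2r}(Y,\RR)$ in $H^{2r}(\widetilde X,\RR)$. It is a Hodge substructure annihilated by $\kappa$, so it is primitive. By the Hodge--Riemann relations, the intersection form is nondegenerate on $T$.

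An element of $T$ which restricts to zero on $Y$ is orthogonal to $T$, and hence vanishes. Thus restriction is an isometry of Hodge structures $T\to H^{2r}_!(Y,\RR)$. By the second statement, $T$ is primitive of type $(r,r)$. The Hodge--Riemann relations now give $(-1)^ra\cdot a>0$ for $0\neq a\in T$.
\end{proof}

A definite lattice has a finite group of isometries. So the automorphisms of $Y$, and the monodromy of any topologically locally trivial family of varieties containing $Y$, act on its interior cohomology through a finite group. For Fano manifolds, the theorem extends the Lefschetz hyperplane theorem by one degree, up to Tate classes.

\begin{corollary}
Let $X$ be a Fano manifold of dimension $2r$ with a generically symplectic Poisson structure, and let $D$ be its degeneracy divisor. Then the kernel of $H^{2r}(X)\to H^{2r}(D)$ is of type $(r,r)$.
\end{corollary}

\begin{proof}
The anticanonical bundle polarizes $X$ as a compactification of $Y=X\setminus D$. The kernel is the subspace $T$ of the previous proof, with $\widetilde X=X$.
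\end{proof}

\subsection{The obstruction to brane quantization}

Let $M\subset Y$ be a compact oriented submanifold which is Lagrangian for $\Im(\Omega)$. Its Poincar\'e dual defines a class $[M]\in H^{2r}_!(Y,\RR)$. The form $\Im(\Omega)^{2r}$ is a positive multiple of $\Omega^r\wedge\overline\Omega{}^r$, so the symplectic and complex orientations of $Y$ agree. The self-intersection formula for a Lagrangian of dimension $2r$ reads $M\cdot M=(-1)^r\chi(M)$. That is,
\[
\langle[M],[M]\rangle=\chi(M).
\]
Theorem~\ref{main} thus becomes a statement about branes.

\begin{theorem}\label{branes}
Suppose that $(Y,\Omega)$ has a polarized Poisson compactification, and let $M,M'\subset Y$ be compact oriented submanifolds which are Lagrangian for $\Im(\Omega)$. Then
\[
\chi(M)\geq0\qquad\text{and}\qquad (M\cdot M')^2\leq\chi(M)\,\chi(M'),
\]
and $\chi(M)=0$ if and only if $[M]$ vanishes in $H^{2r}(Y,\RR)$.

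In particular, let $(M,\omega)$ be a compact symplectic manifold of dimension $2r$ with $\chi(M)<0$. Then $M$ has no embedding with $\Omega|_M=\omega$ into a smooth affine symplectic variety $(Y,\Omega)$ of dimension $2r$ which admits a filtered quantization.
\end{theorem}

\begin{proof}
The first part follows from the positivity of $\langle\cdot,\cdot\rangle$ and the Cauchy--Schwarz inequality. For the second, $M$ is oriented by $\omega$, and it is Lagrangian for $\Im(\Omega)$ because $\Omega|_M$ is real. Now apply the first part and Proposition~\ref{examples}.
\end{proof}

The obstruction applies in every dimension, for instance to $\Sigma_g\times\CC P^{r-1}$ with $g\geq2$. It is not confined to manifolds with negative curvature. The cubic threefold is Fano and has $\chi=-6$, and the quintic threefold is Calabi--Yau and has $\chi=-200$.

Configurations of branes are constrained too. Suppose that Lagrangian spheres in $Y$ meet transversally, in single points, according to a tree. With suitable orientations their Gram matrix is the Cartan matrix of the tree. Since this matrix is positive semidefinite, the tree is a Dynkin or extended Dynkin diagram.

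Finally, we record a consequence which can be stated without reference to branes or to Hodge theory.

\begin{corollary}\label{quadratic}
Let $M$ be a compact symplectic leaf of a Poisson bracket on $\RR^N$ whose coefficients are polynomials of degree at most two. If the Zariski closure of $M$ has the same dimension as $M$, then $\chi(M)\geq0$.
\end{corollary}

\begin{proof}
We may assume that $M$ is not a point. The complexified bracket has a leaf $Y\subset\CC^N$ containing $M$, with $\dim_\CC Y=\dim_\RR M$, and its symplectic form is real on $M$. Since $M$ is maximally totally real in the connected manifold $Y$, a polynomial which vanishes on $M$ vanishes on $Y$. So $Y$ is an algebraic leaf, and we conclude by Proposition~\ref{examples} and Theorem~\ref{branes}.
\end{proof}

\subsection{Sharpness}

Both signs allowed by Theorem~\ref{branes} occur. A real torus sits in $(\CC^*)^{2r}$, the open leaf of a toric Poisson variety, and has $\chi=0$. A coadjoint orbit of a compact group sits in the complex coadjoint orbit, and has $\chi>0$. In dimension two the answer is therefore complete: a closed connected symplectic surface has a complexification with a polarized Poisson compactification exactly when its genus is at most one.

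The degree in Corollary~\ref{quadratic} cannot be raised. Put $f=\sum_{i=1}^3(x_i^2-1)^2$, and define a cubic bracket on $\RR^3$ by $\{x_1,x_2\}=\partial_3f$ and its cyclic permutations. The level set $f=3/2$ is an algebraic leaf. It bounds a neighbourhood of the edges of a cube, so it has genus five.

The ample Poisson module cannot be omitted. A projective K3 surface is its own Poisson compactification, and violates Theorem~\ref{main}. For a noncompact example, let $M$ be a curve of genus at least two. The twisted cotangent bundle used in~\cite{BG} contains $M$ as a Lagrangian brane, and has a Poisson compactification by a ruled surface. By Theorem~\ref{branes}, none of its Poisson compactifications is polarized.

This last example separates the two outputs of brane quantization. The twisted cotangent bundle of any prequantized K\"ahler manifold recovers the space of states~\cite{BG}. When the Euler characteristic is negative, no affine complexification supplies a filtered algebra of observables to act on it.

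\begin{thebibliography}{99}
\bibitem{BG} F.~Bischoff and M.~Gualtieri, \emph{Brane quantization of toric Poisson varieties}, Comm. Math. Phys. 391 (2022).
\bibitem{Br} J.-L.~Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. 28 (1988).
\bibitem{Ca} G.~Cavalcanti, \emph{The decomposition of forms and cohomology of generalized complex manifolds}, J. Geom. Phys. 57 (2006).
\bibitem{CLLSY} K.~Chan, N.~C.~Leung, Q.~Li, Y.-H.~Suen and Y.~Yau, \emph{Brane quantization and SYZ mirror symmetry}, arXiv:2604.26292.
\bibitem{Fu} A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. 10 (1987).
\bibitem{GaW} D.~Gaiotto and E.~Witten, \emph{Probing quantization via branes}, arXiv:2107.12251.
\bibitem{G} M.~Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. 174 (2011).
\bibitem{GW} S.~Gukov and E.~Witten, \emph{Branes and quantization}, Adv. Theor. Math. Phys. 13 (2009).
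\bibitem{Ha} A.~Harder, \emph{Mixed Hodge structures in log symplectic geometry}, preprint (2020).
\bibitem{HRV} T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).
\bibitem{Hi} N.~Hitchin, \emph{$L^2$-cohomology of hyperk\"ahler quotients}, Comm. Math. Phys. 211 (2000).
\bibitem{Ka} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
\bibitem{Ko} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Studies 166, Princeton, 2007.
\bibitem{K1} M.~Kontsevich, \emph{Deformation quantization of algebraic varieties}, Lett. Math. Phys. 56 (2001).
\bibitem{K2} M.~Kontsevich, \emph{XI Solomon Lefschetz Memorial Lecture Series: Hodge structures in non-commutative geometry}, Contemp. Math. 462 (2008).
\bibitem{Ku} R.~Kulkarni, \emph{On complexifications of differentiable manifolds}, Invent. Math. 44 (1978).
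\bibitem{LYY} N.~C.~Leung, Y.~Yau and Z.~Ye, \emph{Deformation quantization of coisotropic A-branes}, arXiv:2611.20760.
\bibitem{Me} A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.
\bibitem{Po} A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. 84 (1997).
\bibitem{S1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988).
\bibitem{S2} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem{SY} Y.-H.~Suen and Y.~Yau, \emph{Brane quantization of $A_n$-resolutions}, arXiv:2606.24249.
\end{thebibliography}

\end{document}
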